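\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\s}{\sigma}
\newcommand{\vk}{\varkappa}
\newcommand{\ptl}{\partial}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\str}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Polynomial automorphisms and completeness]
{Polynomial automorphisms and complete automorphism groups of
relatively free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Automorphisms with few conjugates}

A group is called \emph{complete} when it has trivial center and no
outer automorphisms. In their work on Baumslag's conjectures about
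automorphism towers, Dyer and Formanek established completeness of
$\Aut(F_n)$, where $F_n$ is free of finite rank $n\ge2$ \cite{DF1}.
They did the same for $\Aut(F_n/R')$, where $R\le F_n'$ is
characteristic and $F_n/R$ is residually torsion-free nilpotent
\cite{DF2}. The counterpart of the second result in infinite rank is
due to Tolstykh \cite[Theorem 3.3]{To}; see also the survey
\cite{Ro2}. We give a short proof of his theorem, which appears below
as Theorem~\ref{main}.

Tolstykh first describes by group words the automorphisms that have
few conjugates, using the small index theorem of Dixon, Neumann and
Thomas \cite{DNT}. He then distinguishes the inner automorphisms among
them. This step needs Hirsch--Plotkin radicals, results from
\cite{Dy,DF2}, Hartley's theorem on residual nilpotence, and an
induction along the lower central series.

We keep his idea of counting conjugates, but use none of these tools.
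A diagonal argument gives the description by words
(Proposition~\ref{poly}). One differentiation then shows that, under
the hypotheses of the theorem, \emph{every} automorphism so described
is inner (Proposition~\ref{diff}). Apart from basic Fox calculus, we
quote only the Magnus embedding theorem, Burnside's criterion for
completeness, and the orderability of torsion-free nilpotent groups.
Section~4 is a supplement which extends the theorem to all proper
fully invariant subgroups $R$.

Throughout, $G$ is a relatively free group with a basis $X$ of infinite
cardinality $\vk$. Elements of $X$ are called \emph{letters}. Given a
finite set $U\subseteq X$, a \emph{polynomial over $U$} is a map
$w:G\to G$ of the form
\begin{equation}\label{word}
w(g)=v_0g^{e_1}v_1\cdots g^{e_n}v_n
\qquad(n\ge0,\ v_i\in\str U,\ e_i=\pm1).
\end{equation}
An automorphism is \emph{polynomial} if it has this form for some $U$
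(cf.\ \cite{En}). Any \emph{substitution} of elements of $G$ for letters
outside $U$ is an endomorphism of $G$ fixing the $v_i$. Consequently,
two polynomials over $U$ which agree at one letter outside $U$ agree
everywhere.

For automorphisms with at most $\vk$ conjugates, the next statement is
contained in \cite[Proposition 1.2]{To}. The pigeonhole principle is
applied to a family of $2^\vk$ automorphisms in \cite{To} as well, and
the general principle that having few conjugates forces definability
is familiar from model theory \cite{Ku}.

\begin{Prop}\label{poly}
If $\s\in\Aut(G)$ has fewer than $2^\vk$ conjugates in $\Aut(G)$, then
$\s$ is polynomial.
\end{Prop}

\begin{proof}
(a) Let $Y\subseteq X$ satisfy $|X\setminus Y|=\vk$. We show that $\s$
agrees with a polynomial on $\str Y$.

For each letter $x$ fix a word in $X$ representing $\s(x)$. Choose
recursively distinct letters $x_\alpha\in X\setminus Y$ ($\alpha<\vk$)
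so that $x_\beta$ does not occur in $\s(x_\alpha)$ when $\beta>\alpha$.
This is possible because each step excludes fewer than $\vk$ letters.
Let $w_\alpha$ be the polynomial obtained from the word $\s(x_\alpha)$
by treating $x_\alpha$ as the variable. It suffices to find an $\alpha$
such that
\begin{equation}\label{good}
\s(x_\alpha g)=w_\alpha(x_\alpha g)\qquad\text{for all }g\in\str Y,
\end{equation}
since $g\mapsto\s(x_\alpha)^{-1}w_\alpha(x_\alpha g)$ is then the
required polynomial.

Suppose instead that for each $\alpha$ the equation in \eqref{good}
fails at some $g_\alpha\in\str Y$. For $A\subseteq\vk$ let $\pi_A$ send
$x_\alpha$ to $x_\alpha g_\alpha$ for $\alpha\in A$ and fix the other
letters. This is an automorphism, whose inverse is obtained by using
$g_\alpha^{-1}$ in place of $g_\alpha$. By hypothesis there are
$A\ne B$ with $\pi_A\s\pi_A^{-1}=\pi_B\s\pi_B^{-1}$, so that
$\pi=\pi_B^{-1}\pi_A$ commutes with $\s$.

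Let $\alpha$ be the least element of the symmetric difference of $A$
and $B$; we may assume $\alpha\in A$. Then
$\pi(x_\alpha)=x_\alpha g_\alpha$. Any other letter moved by $\pi$ is an
$x_\beta$ with $\beta>\alpha$, and so does not occur in $\s(x_\alpha)$.
Hence
$$
\s(x_\alpha g_\alpha)=\s\pi(x_\alpha)=\pi\s(x_\alpha)
=w_\alpha(x_\alpha g_\alpha),
$$
contrary to the choice of $g_\alpha$.

(b) Fix an infinite $Y$ as in (a), and a polynomial $w$ agreeing with
$\s$ on $\str Y$. Given $g\in G$, apply (a) to $Y$ enlarged by the
finitely many letters of $g$, and call the resulting polynomial $w'$.
The polynomials $w$ and $w'$ agree at infinitely many letters, hence
everywhere. Thus $\s(g)=w'(g)=w(g)$.
\end{proof}

\section{Polynomial automorphisms of the groups $F/R'$}

From now on $F$ is a free group of infinite rank $\vk$, and $R\ne F$ is a
fully invariant subgroup of $F$, possibly trivial. We put
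$$
G=F/R',\qquad Q=F/R,
$$
take for $X$ the image of a basis of $F$, and write $g\mapsto\av g$ for
the natural map $G\to Q$. Since $R$ is fully invariant, every
endomorphism of $G$ induces endomorphisms of $Q$ and of $\Z[Q]$. In
particular, substitutions can be made in equations over $\Z[Q]$. Distinct
letters $x,y$ have distinct images in $Q$, since substituting $x\mapsto g$,
$y\mapsto1$ in $\av x=\av y$ would give $Q=1$. So $Q$ is infinite.

Let $M$ be the free left $\Z[Q]$-module with basis $(t_x:x\in X)$. The Fox
derivatives \cite{Fox} give a map $\ptl:G\to M$ with
$$
\ptl x=t_x,\qquad \ptl(gh)=\ptl g+\av g\,\ptl h,\qquad
\ptl(g^{-1})=-\av g^{\,-1}\ptl g.
$$
The module homomorphism $\mu:M\to\Z[Q]$ defined by $\mu(t_x)=\av x-1$
satisfies $\mu(\ptl g)=\av g-1$. We use the Magnus embedding theorem
\cite{Ma} together with the standard description of the image \cite{RS}:
\begin{equation}\label{magnus}
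\ptl\text{ is a bijection from }G\text{ onto }
\{c\in M:1+\mu(c)\in Q\}.
\end{equation}
(Equivalently, $\ptl$ maps $R/R'$ isomorphically onto $\ker\mu$; see
\cite[\S II.5]{Br}.) Note also that a nonzero element of $M$ or of $\Z[Q]$
has finite support, and therefore a finite stabilizer under left
multiplication by $Q$.

The following fact goes back to Auslander and Lyndon \cite{AL}.

\begin{Lem}\label{center}
The center of $G$ is trivial.
\end{Lem}

\begin{proof}
Let $g$ be central, and let $x$ be one of the infinitely many letters
for which $\ptl g$ has zero $t_x$-coordinate. From $gx=xg$ we get
$\ptl g+\av g\,t_x=t_x+\av x\,\ptl g$, whence $\ptl g=\av x\,\ptl g$. So
$\ptl g$ has infinite stabilizer. Therefore $\ptl g=0$ and $g=1$.
\end{proof}

We now solve the equation $w(xy)=w(x)w(y)$ by differentiating it. In a
free product this equation is solved by inspecting reduced words
\cite[Theorem 1]{Be}. The element $a$ below is the element $f_\s$ by which
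Tolstykh describes the action of $\s$ on $R/R'$ in \cite[Lemma 2.1]{To},
where its invertibility and its augmentation are also used. The gain
comes from formula \eqref{key}, which describes $\s$ on all of $G$. For
the related theorem that normal automorphisms of nonabelian free
solvable groups are inner, see \cite{Ro1}.

\begin{Prop}\label{diff}
Let $\s$ be a polynomial automorphism of $G$. Then

{\rm(i)} there are $a\in\Z[Q]$ and $c\in M$ such that, for all $g\in G$,
\begin{align}
a\,\av g&=\av{\s(g)}\,a,\label{twist}\\
\ptl\s(g)&=a\,\ptl g+\bigl(1-\av{\s(g)}\bigr)c;\label{key}
\end{align}

{\rm(ii)} the element $a$ has a right inverse in $\Z[Q]$;

{\rm(iii)} if $a\in\pm Q$, then $\s$ is inner.
\end{Prop}

\begin{proof}
(i) Write $\s$ in the form \eqref{word} over a finite set $U$. The product
rule gives
\begin{equation}\label{chain}
\ptl\s(g)=a(g)\,\ptl g+\sum_{u\in U}b_u(g)\,t_u\qquad(g\in G),
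\end{equation}
where each of $a(g)$ and $b_u(g)$ is a finite sum of terms
$\pm\av{p(g)}$. Here the $p$ are polynomials over $U$, and neither they
nor the signs depend on $g$. Take distinct letters $x,y\notin U$ and
compare the coefficients of $t_x$, $t_y$ and $t_u$ in
$\ptl\s(xy)=\ptl\s(x)+\av{\s(x)}\,\ptl\s(y)$:
\begin{gather*}
a(xy)=a(x),\qquad a(xy)\,\av x=\av{\s(x)}\,a(y),\\
b_u(xy)=b_u(x)+\av{\s(x)}\,b_u(y).
\end{gather*}
Substituting $x\mapsto1$, $y\mapsto g$ in the first equation shows that
$a(g)$ has the constant value $a=a(1)$. The second equation, with
$x\mapsto g$, is then \eqref{twist}.

For the third equation, let $H$ be the image of $\str{U,x}$ in $Q$, and
consider a term $\pm\av{p(g)}$ of $b_u(g)$. If this term is constant as a
function of $g$, then $\av{p(g)}=\av{p(1)}\in H$. If it is not constant,
then neither $\av{p(xy)}$ nor $\av{p(y)}$ lies in $H$. Indeed, a
substitution for $y$ fixes $H$ pointwise, whereas $y\mapsto x^{-1}g$,
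respectively $y\mapsto g$, turns these elements into $\av{p(g)}$ for an
arbitrary $g$. Let $c_u$ be the sum of the constant terms of $b_u$.
We have $b_u(x)\in\Z[H]$ and $\av{\s(x)}\in H$. So deleting all group
elements outside $H$ from the third equation leaves
$$
c_u=b_u(x)+\av{\s(x)}\,c_u.
$$
Substituting $x\mapsto g$ gives $b_u(g)=(1-\av{\s(g)})c_u$. Thus
\eqref{chain} becomes \eqref{key} with $c=\sum_{u\in U}c_ut_u$.

(ii) Put $g=\s^{-1}(x)$ in \eqref{key} and compare the coefficients of
$t_x$.

(iii) Apply $\mu$ to \eqref{key} and use \eqref{twist}:
$$
\av{\s(g)}-1=a(\av g-1)+\bigl(1-\av{\s(g)}\bigr)\mu(c)
=\bigl(\av{\s(g)}-1\bigr)\bigl(a-\mu(c)\bigr).
$$
Hence $a-\mu(c)-1$ is fixed by the whole infinite group $Q$, and so
$a=1+\mu(c)$. In particular $a$ has augmentation $1$, and therefore
$a\in Q$. By \eqref{magnus}, $c=\ptl h$ for some $h\in G$, and then
$\av h=1+\mu(c)=a$. Now \eqref{key} reads
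$$
\ptl\s(g)+\av{\s(g)}\,\ptl h=\ptl h+\av h\,\ptl g,
$$
that is, $\ptl(\s(g)h)=\ptl(hg)$. Since $\ptl$ is injective,
$\s(g)=hgh^{-1}$ for all $g\in G$.
\end{proof}

\section{Residually torsion-free nilpotent quotients}

We use Burnside's criterion \cite{Bu} in the following form: if a group
$K$ has trivial center and $\Inn(K)$ is characteristic in $\Aut(K)$, then
$\Aut(K)$ is complete.

\begin{Th}[Tolstykh]\label{main}
Let $F$ be a free group of infinite rank. If $R\le F'$ is fully invariant
in $F$ and $F/R$ is residually torsion-free nilpotent, then $\Aut(F/R')$
is complete.
\end{Th}

\begin{proof}
A torsion-free nilpotent group admits a total order invariant under
multiplication on both sides \cite[Chapter 13]{Pa}. So does $Q$, since
it embeds in a Cartesian product of such groups, which can be ordered
lexicographically. Suppose that $aa'=1$ in $\Z[Q]$. The product of the
greatest elements of the supports of $a$ and $a'$ lies in the support of
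$aa'$, and so does the product of the least elements. These two products
therefore coincide, both supports are singletons, and $a\in\pm Q$. By
Proposition~\ref{diff}, every polynomial automorphism of $G$ is inner.

Let $\varphi$ be an automorphism of $\Aut(G)$. Then $\varphi(\Inn(G))$ is a
normal subgroup of cardinality $\vk$, so each of its elements has at most
$\vk$ conjugates. By Proposition~\ref{poly} these elements are polynomial,
and hence inner. Thus $\varphi(\Inn(G))\le\Inn(G)$ for every $\varphi$, so
$\Inn(G)$ is characteristic in $\Aut(G)$. Lemma~\ref{center} and
Burnside's criterion finish the proof.
\end{proof}

\section{Arbitrary nontrivial quotients}

Beyond ensuring that $R\ne F$, the hypotheses of Theorem~\ref{main} on
$F/R$ served only to show that $a\in\pm Q$. For the automorphisms that
matter, this also follows from a growth estimate. The estimate uses the
coefficient of $1$ in $d^*d$, a classical device in the study of units
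of integral group rings.

\begin{Th}\label{all}
Let $F$ be a free group of infinite rank and $R$ a fully invariant
subgroup of $F$. Then $\Aut(F/R')$ is complete if and only if $R\ne F$.
\end{Th}

\begin{proof}
If $R=F$, inversion is a nontrivial central element of $\Aut(F/R')$.
Let $R\ne F$. For $d=\sum d_qq\in\Z[Q]$ put
$$
d^*=\sum d_qq^{-1},\qquad \|d\|=\sum|d_q|,\qquad N(d)=\sum d_q^2.
$$
The norm $\|\cdot\|$ is submultiplicative, $N(d)\le\|d\|^2$, and $N(d)$ is
the coefficient of $1$ in $d^*d$.

(a) For a polynomial automorphism $\s$, write $a_\s$ for the element $a$
of Proposition~\ref{diff}. By \eqref{key} it is the $t_x$-coordinate of
$\ptl\s(x)$ for all but finitely many letters $x$, so it depends only
on $\s$. If $\rho$ is another polynomial automorphism, then so is
$\s\rho$, and \eqref{key} with $g=\rho(x)$ gives
$a_{\s\rho}=a_\s a_\rho$. In the notation of \eqref{word}, the product
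rule gives
$$
a_\s=a(1)=\sum_{i=1}^n e_i\,\av{v_0\cdots v_{i-1}}.
$$
For $\pi\in\Aut(G)$, the conjugate $\pi\s\pi^{-1}$ is the polynomial with
$\pi(v_i)$ in place of $v_i$. As $\pi$ induces an automorphism of $Q$, we
get $\|a_{\pi\s\pi^{-1}}\|=\|a_\s\|$.

(b) Let $d=a_\s$ and $z=d^*d$. By \eqref{twist}, for each $q\in Q$ there
is a $q'\in Q$ with $dq=q'd$. Hence $q^{-1}zq=(q'd)^*(q'd)=z$, and $z$ is
central. It follows that $(d^2)^*d^2=d^*zd=z^2=z^*z$, and so
$$
N(d^2)=N(z)\ge N(d)^2.
$$

(c) Write $\tau_g$ for conjugation by $g$. Let $\varphi$ be an
automorphism of $\Aut(G)$ and $x$ a letter. The automorphism
$\s=\varphi(\tau_x)$ has at most $\vk$ conjugates, so it is polynomial.
Take a letter $y\ne x$. For each $m\ge1$ we have $x^m=y^{-1}\cdot yx^m$,
and both factors are images of $x$ under automorphisms of $G$. Thus
$\tau_x^m$ is a product of two conjugates of $\tau_x$ in $\Aut(G)$, and
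$\s^m$ is a product of two conjugates of $\s$. By (a),
$\|a_\s^m\|\le\|a_\s\|^2$. Applying (b) to $\s,\s^2,\s^4,\dots$, we obtain
$$
N(a_\s)^{2^k}\le N\bigl(a_\s^{2^k}\bigr)\le\|a_\s\|^4\qquad(k\ge0).
$$
Therefore $N(a_\s)\le1$. As $a_\s\ne0$ by Proposition~\ref{diff}(ii), this
means that $a_\s\in\pm Q$, and $\s$ is inner by
Proposition~\ref{diff}(iii).

The $\tau_x$ generate $\Inn(G)$, so this subgroup is characteristic in
$\Aut(G)$. We conclude again by Lemma~\ref{center} and Burnside's
criterion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Auslander and R.~C.~Lyndon, \emph{Commutator subgroups of
free groups}, Amer. J. Math. \textbf{77} (1955), 929--931.

\bibitem{Be} G.~M.~Bergman, \emph{An inner automorphism is only an inner
automorphism, but an inner endomorphism can be something strange},
arXiv:1001.1391.

\bibitem{Br} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in
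Mathematics 87, Springer, 1982.

\bibitem{Bu} W.~Burnside, \emph{Theory of groups of finite order}, 2nd
ed., Cambridge University Press, 1911.

\bibitem{DNT} J.~D.~Dixon, P.~M.~Neumann and S.~Thomas, \emph{Subgroups of
small index in infinite symmetric groups}, Bull. London Math. Soc.
\textbf{18} (1986), 580--586.

\bibitem{Dy} J.~L.~Dyer, \emph{A criterion for automorphisms of certain
groups to be inner}, J. Austral. Math. Soc. Ser. A \textbf{21} (1976),
179--184.

\bibitem{DF1} J.~L.~Dyer and E.~Formanek, \emph{The automorphism group of
a free group is complete}, J. London Math. Soc. (2) \textbf{11} (1975),
181--190.

\bibitem{DF2} J.~L.~Dyer and E.~Formanek, \emph{Characteristic subgroups
and complete automorphism groups}, Amer. J. Math. \textbf{99} (1977),
713--753.

\bibitem{En} G.~Endimioni, \emph{On the polynomial automorphisms of a
group}, arXiv:0704.0500.

\bibitem{Fox} R.~H.~Fox, \emph{Free differential calculus. I}, Ann. of
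Math. (2) \textbf{57} (1953), 547--560.

\bibitem{Ku} D.~W.~Kueker, \emph{Definability, automorphisms, and
infinitary languages}, in: The syntax and semantics of infinitary
languages, Lecture Notes in Math. 72, Springer, 1968, 152--165.

\bibitem{Ma} W.~Magnus, \emph{On a theorem of Marshall Hall}, Ann. of
Math. (2) \textbf{40} (1939), 764--768.

\bibitem{Pa} D.~S.~Passman, \emph{The algebraic structure of group
rings}, Wiley, 1977.

\bibitem{RS} V.~N.~Remeslennikov and V.~G.~Sokolov, \emph{Some properties
of the Magnus embedding}, Algebra i Logika \textbf{9} (1970), 566--578.

\bibitem{Ro1} V.~A.~Roman'kov, \emph{Normal automorphisms of discrete
groups}, Siberian Math. J. \textbf{24} (1983), 604--614.

\bibitem{Ro2} V.~A.~Roman'kov, \emph{Automorphism groups of relatively
free groups of infinite rank: a survey}, arXiv:1806.02876.

\bibitem{To} V.~Tolstykh, \emph{Small conjugacy classes in the
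automorphism groups of relatively free groups}, arXiv:1003.4762.

\end{thebibliography}

\end{document}
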